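\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\flip}{\mathsf{Flip}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Optimal Redundancy of Weight-Constrained Arrays\\ via Variable-Length Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider encoders into $n\times n$ binary arrays in which every row and column has weight at most $n/2$. The minimum redundancy is known to be about $1.42515n$, whereas the known efficient encoders use about $2n$ bits. We close this gap. For every $\epsilon>0$, we give a deterministic polynomial-time encoder whose redundancy is within $\epsilon n$ of the minimum. Decoding takes almost linear time, and so does encoding in expectation if random bits are allowed. The scheme works in every fixed dimension $d$. We prove a matching converse, which shows that the minimum redundancy is $(\rho_d+o(1))n^{d-1}$ for an explicit constant $\rho_d$.
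\end{abstract}

\section{Introduction}

An $n\times n$ binary array is {\em weight-constrained} if no row or column contains more than $n/2$ ones. The constraint arises in crossbar resistive memories, where it limits the parasitic current that flows while a cell is programmed~\cite{OR12}.

Ordentlich and Roth~\cite{OR12} gave two efficient encoders for this constraint. One repeatedly complements heavy rows and columns, and the other uses a matching between layers of the Boolean lattice. Both spend about one bit on each row and column, so their redundancy is about $2n$. Ordentlich, Parvaresh and Roth~\cite{OPR12} then counted the weight-constrained arrays and found that the minimum redundancy is only about $1.42515n$. This leaves the problem of attaining the minimum with an efficient encoder.

To our knowledge, the problem has remained open. Polynomial-time enumerative coding is available when all row and column weights equal a prescribed value~\cite{OR00}, but that constraint costs order $n\log n$ bits. More recent constructions treat other weight thresholds and approach capacity~\cite{NCKIC22,LPNCI25}. We know of none that improves the constant $2$ at the threshold $n/2$.

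A similar gap is well understood for single words. Knuth's balancing method~\cite{Knuth86} flips the first bits of a word and records their number, which takes twice the optimal redundancy. Immink and Weber~\cite{IW10} noticed that the prefix only has to distinguish between the flips that are {\em compatible with the received word}. Dao, Kiah and Nguyen~\cite{DKN22} developed this idea for a prescribed nonzero imbalance. They separate good words from bad ones, count the compatible flips, and carry the variable-length prefix by prepending it to the data that remain to be encoded. They do not consider arrays.

In this paper, we apply their approach to every line of an array. The obstacle is that a Knuth flip changes a constant fraction of a column, and so undoes the work done on the rows. We therefore flip only slightly more than $\sqrt n$ scattered bits of each column. If the flips are spread evenly, then processing the columns moves {\em all} row weights by nearly the same known amount. Hence we may leave rows that are too heavy by about this amount, and let the column step finish the job. This is the source of the saving.

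In summary, we obtain an efficient encoder with asymptotically optimal redundancy. The same holds in all dimensions, and for every constraint that confines the imbalance of each line to an interval of scale $\sqrt n$. The next section states these results precisely.

\section{Preliminaries}\label{sec:prelim}

Fix $d\ge2$ and put $N=n^{d-1}$. An {\em array} assigns a bit to each {\em cell} of $\{0,\ldots,n-1\}^d$. A {\em line in direction $i$} is obtained by fixing all coordinates except the $i$th, so there are $N$ lines in each direction. A {\em plane} is obtained by fixing all coordinates except two. The {\em imbalance} of a word is its number of ones minus its number of zeros. We write $\log$ for the binary logarithm. Asymptotics are in $n$, and $\tilde O$ hides powers of $\log n$.

Let $I\subseteq\mathbb R$ be a closed interval with nonempty interior, possibly unbounded. We denote by $\A(n,d;I)$ the set of arrays in which the imbalance of every line lies in $\sqrt n\,I$. The weight constraint is the case $I=(-\infty,0]$.

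\begin{definition}
A {\em scheme} for $\A(n,d;I)$ consists of an encoder $\mathsf E:\{0,1\}^k\to\A(n,d;I)$ and a decoder $\mathsf D$ such that $\mathsf D(\mathsf E(\bx))=\bx$ for all $\bx$. Its {\em redundancy} is $n^d-k$. If the encoder is randomized, these requirements must hold for every outcome.
\end{definition}

Thus messages and codewords have fixed lengths, and there is no side information. The earlier results are as follows. Our proofs do not use them.

\begin{theorem}[\cite{OR12,OPR12}]
Let $\A_n=\A(n,2;(-\infty,0])$. There is a polynomial-time scheme for $\A_n$ with redundancy $(2+o(1))n$. On the other hand, $n^2-\log|\A_n|=\rho n+O(\sqrt n)$, where $\rho\approx1.42515$.
\end{theorem}

Let $G$ be a standard normal variable and put $\Phi_I(t)=\Pr[G+t\in I]$. Define
\begin{equation}\label{eq:rho}
\rho_d(I)\triangleq\frac{d}{\ln2}\,\min_{t\in\mathbb R}\left(\frac{t^2}{2(d-1)}-\ln\Phi_I(t)\right).
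\end{equation}
The function being minimized is smooth and tends to infinity with $|t|$. Let $\theta$ be a minimizer and set $\mu=\Phi_I'(\theta)/\Phi_I(\theta)$. Differentiation gives
\begin{equation}\label{eq:stationary}
\mu=\E[G\mid G\in I-\theta],\qquad \theta=(d-1)\mu,\qquad
\rho_d(I)\ln2=\binom d2\mu^2-d\ln\Phi_I(\theta).
\end{equation}

\subsection{Our Contributions}

\begin{enumerate}[(I)]
\item In Sections~\ref{sec:A} and~\ref{sec:crossing}, we give a variable-length procedure, Scheme~A, that resets the weights of all lines in one direction and has a predictable effect on the other lines.

\item In Section~\ref{sec:B}, we combine $d$ runs of Scheme~A into the fixed-length Scheme~B.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, $I$ and $\epsilon>0$. For all sufficiently large $n$, there is a scheme for $\A(n,d;I)$ with redundancy at most $(\rho_d(I)+\epsilon)n^{d-1}$. The decoder is deterministic and runs in time $O(n^{d+\epsilon})$. The encoder can be implemented deterministically in time polynomial in $n$, or with random bits in expected time $O(n^{d+\epsilon})$ for every message.
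\end{theorem}

\item In Section~\ref{sec:converse}, we show that the constant is optimal. For $d\ge3$, this count also appears to be new.

\begin{theorem}\label{thm:count}
For fixed $d\ge2$ and $I$, we have $n^d-\log|\A(n,d;I)|=(\rho_d(I)+o(1))n^{d-1}$.
\end{theorem}
\end{enumerate}

Table~\ref{table:rho} lists some values. For $d=2$ and $I=(-\infty,0]$, we recover the constant of~\cite{OPR12}. The same optimization occurs in earlier work of Riordan and Selby~\cite{RS00} on the maximum degree of a random graph.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Dimension $d$ & 2 & 3 & 4 & 5\\ \hline
One bit per line (as in~\cite{OR12} for $d=2$) & 2 & 3 & 4 & 5\\
Scheme~B and optimal redundancy~\eqref{eq:rho} & 1.425 & 1.720 & 1.950 & 2.140\\ \hline
\end{tabular}
\caption{Coefficient of $n^{d-1}$ in the redundancy when $I=(-\infty,0]$.}
\label{table:rho}
\end{table}

We also use several known tools. Letting message bits choose among the admissible flips is bits-back coding~\cite{FH96}, and it appears in the setting of Knuth's method in~\cite{WI10}. Cyclic shifts were used for balancing in~\cite{CKW20,DKN22}. We rank sequences by enumerative coding~\cite{Cover73}, and derandomize by limited independence. The converse uses Lindeberg's replacement method.

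\section{Variable-Length Scheme for One Direction}\label{sec:A}

Fix $d$, $I$ and $\epsilon$. We first choose the window from which the target weights are taken.

\begin{lemma}\label{lem:window}
There is a compact interval $J$ with distinct rational endpoints such that, with $\gamma=\Pr[G\in J]$ and $\lambda=\E[G\mid G\in J]$,
\begin{equation}\label{eq:window}
J+(d-1)\lambda\subset\operatorname{int}I
\qquad\text{and}\qquad
\binom d2\lambda^2-d\ln\gamma<\Big(\rho_d(I)+\frac\epsilon2\Big)\ln2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a compact interval $I'\subset\operatorname{int}I$ with $\Phi_{I'}(\theta)$ so close to $\Phi_I(\theta)$ that $\rho_d(I')<\rho_d(I)+\epsilon/2$. Let $\theta'$ be a minimizer for $I'$. By~\eqref{eq:stationary} applied to $I'$, the interval $J=I'-\theta'$ satisfies~\eqref{eq:window}. Both conditions survive a small change of its endpoints.
\end{proof}

Fix a rational $\eta$ with $0<\eta\le\min\{1/20,\epsilon/5\}$, and set
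\[
b=\lceil n^{2/3}\rceil,\qquad m=n-b,\qquad r=\lceil n^{1/2+2\eta}\rceil,\qquad \Delta=n^{2/5}.
\]
A cell is {\em reserved} if the sum of its coordinates modulo $n$ lies in $\{0,\ldots,b-1\}$, and {\em free} otherwise. Every line has exactly $m$ free cells. In Sections~\ref{sec:A}--\ref{sec:B}, the {\em weight} of a line or plane counts only the ones in its free cells. We assume that $n$ is large. All estimates are uniform over the inputs.

\medskip\noindent{\bf Flips.}
Let $\bx\in\{0,1\}^m$ have weight $w$, and let $t$ be a target weight. Assume that both are within $2n^{1/2+\eta}$ of $m/2$. Put
\begin{equation}\label{eq:uv}
u=r+\lceil (w-t)/2\rceil,\qquad v=r-\lfloor (w-t)/2\rfloor .
\end{equation}
Then $u-v=w-t$ and $0\le u,v\le2r\le\min\{w,m-w\}$. Number the ones of $\bx$ from left to right by $\mathbb Z_w$, and the zeros by $\mathbb Z_{m-w}$. For a $u$-subset $P\subseteq\mathbb Z_w$ and a $v$-subset $Q\subseteq\mathbb Z_{m-w}$, let $\flip(\bx,P,Q)$ be the word obtained by complementing the bits with these numbers. It has weight $t$.

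Let $T(w,t)$ be the set of such pairs $(P,Q)$. Following~\cite{IW10,DKN22}, for a received word $\by$ of weight $t$ we consider the compatible inputs
\[
\Gamma(\by,w)\triangleq\{\bx\text{ of weight }w:\ \flip(\bx,P,Q)=\by\text{ for some }(P,Q)\in T(w,t)\}.
\]

\begin{lemma}\label{lem:Gamma}
We have $|T(w,t)|=\binom wu\binom{m-w}v$ and $|\Gamma(\by,w)|=\binom tv\binom{m-t}u$. Moreover,
\[
\frac{|\Gamma(\by,w)|}{|T(w,t)|}=\binom mw\Big/\binom mt .
\]
\end{lemma}

\begin{proof}
The first formula is immediate. An element of $\Gamma(\by,w)$ is specified by the $v$ ones and $u$ zeros of $\by$ that the flip created. For the ratio, count the pairs $(\bx,\by)$ in two ways.
\end{proof}

\noindent{\bf Targets.}
Write $g_w=(2w-m)/\sqrt m$. Let $Z=\sum_{w:\,g_w\in J}\binom mw$, and put $\pi_w=\binom mw/Z$ when $g_w\in J$. Round the numbers $n\pi_w$ up or down to integers $n_w$ with sum $n$. Let $\T$ be the set of length-$n$ sequences in which each $w$ occurs $n_w$ times. Define $\delta$ so that the mean of such a sequence is $m/2+\delta$.

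By Stirling's formula, uniformly for bounded $g_w$,
\begin{equation}\label{eq:llt}
\binom mw=(1+o(1))\,2^m\sqrt{\frac2{\pi m}}\;e^{-g_w^2/2}.
\end{equation}
There are $O(\sqrt n)$ values of $w$ with $g_w\in J$, and each has $n\pi_w=\Theta(\sqrt n)$. Hence $n_w=(1+o(1))n\pi_w$. Riemann sums and Stirling's formula for $n!/\prod_w n_w!$ now give
\begin{equation}\label{eq:type}
Z=(\gamma+o(1))2^m,\qquad \frac{2\delta}{\sqrt m}=\lambda+o(1),\qquad
\ln|\T|=-\sum_wn_w\ln\pi_w+o(n).
\end{equation}

For each direction $i$, fix another direction $i'$. A {\em bundle} consists of the $n$ lines in direction $i$ that lie in one plane with directions $i$ and $i'$, ordered by their $i'$th coordinate. There are $N/n$ bundles for each $i$.

\medskip\noindent{\bf Seeds.}
Fix an even integer $\tau\ge d/\eta$ and put $s=\lceil(d+2)\log n\rceil$. A {\em seed} is a polynomial $\sigma$ of degree less than $\tau$ over $\mathbb F_{2^s}$. It occupies $O(\log n)$ bits. We label the cells by distinct field elements, and do the same for lines and for bundles. We read values of $\sigma$ as integers in $\{0,\ldots,2^s-1\}$. For a uniform seed, these values are uniform and $\tau$-wise independent. Their residues modulo any $q\le n$ are within total variation distance $n^{-3}$ of uniform.

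\begin{definition}
An array is {\em good for direction $i$} if the following hold.
\begin{enumerate}[(G1)]
\item Every line, in any direction, has weight within $2n^{1/2+\eta}$ of $m/2$.
\item In every plane containing direction $i$, the mean weight of the $n$ lines in direction $i$ is within $(2^i-1)\Delta$ of $m/2+(i-1)\delta$.
\end{enumerate}
\end{definition}

The scheme acts on an array and a bit string $\bz$. To {\em read} an element of a set $\mathcal S$ means to remove the first $\lfloor\log|\mathcal S|\rfloor$ bits of $\bz$ and take the element of that rank. The {\em index} of an element is its rank written with $\lceil\log|\mathcal S|\rceil$ bits.

\medskip
\noindent{\bf Scheme A} for direction $i$\\
\hspace*{5mm}{\sc Input}: an array $X$ that is good for direction $i$, and a string $\bz$ with $|\bz|\ge bN/2$\\
\hspace*{5mm}{\sc Output}: an array $Y$, a string $\bz'$, and two seeds $\sigma,\sigma'$
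\begin{enumerate}[(I)]
\item Determine the targets.
\begin{itemize}
\item For each bundle $\beta$, read a sequence from $\T$ and add $a_i=\lfloor(i-1)\delta\rfloor$ to every entry.
\item Rotate this sequence by $\sigma(\beta)$ places. Its entries become the targets $t_\ell$ of the lines $\ell\in\beta$.
\item Choose $\sigma$ so that, in every plane containing direction $i$, the mean target is within $n^{1/5}$ of $m/2+i\delta$.
\end{itemize}
\item Determine $Y$. Let $\bx_\ell$ be the free part of line $\ell$ in $X$, and let $w_\ell$ be its weight.
\begin{itemize}
\item For each bundle $\beta$, read $(P_\ell,Q_\ell)_{\ell\in\beta}$ from $\prod_{\ell\in\beta}T(w_\ell,t_\ell)$.
\item Replace $\bx_\ell$ by $\by_\ell=\flip(\bx_\ell,P_\ell+\sigma'(\ell),Q_\ell+\sigma'(\ell))$.
\item Choose $\sigma'$ so that the weight of every line not in direction $i$ changes by an amount within $2^i\Delta$ of $\delta$.
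\end{itemize}
\item Determine the prefix. For each bundle $\beta$, write down
\begin{itemize}
\item the histogram of $(w_\ell)_{\ell\in\beta}$, using $\lceil\log(n+1)\rceil$ bits for each integer within $r$ of $m/2$;
\item the index of $(w_\ell)_{\ell\in\beta}$ among the sequences with that histogram;
\item the index of $(\bx_\ell)_{\ell\in\beta}$ in $\prod_{\ell\in\beta}\Gamma(\by_\ell,w_\ell)$.
\end{itemize}
Prepend all these fields to the unread part of $\bz$ to obtain $\bz'$.
\end{enumerate}

The scheme reads $O(Nr\log n)=o(bN)$ bits, so $\bz$ is long enough. The next proposition shows that the seeds exist. We prove it in Section~\ref{sec:crossing}.

\begin{proposition}\label{prop:seeds}
A uniform $\sigma$ passes the test in Step (I) with probability $1-O(1/n)$. Given any such $\sigma$, a uniform $\sigma'$ passes the test in Step (II) with probability $1-O(1/n)$.
\end{proposition}

\begin{lemma}\label{lem:invert}
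The input $(X,\bz)$ can be recovered from $(Y,\bz',\sigma,\sigma')$ in time $\tilde O(n^{d+4\eta})$. Scheme~A takes time $\tilde O(n^{d+4\eta})$, plus $\tilde O(n^d)$ for each seed tested.
\end{lemma}

\begin{proof}
The targets are the line weights of $Y$. In each bundle, the first field has fixed length and determines the length of the second. The second field and $Y$ determine the length of the third. So we can parse and remove the prefix, and recover $X$. Comparing $X$ with $Y$ gives the shifted flip sets. We undo the shifts and rotations, and compute ranks to restore the bits that were read.

Enumerative coding ranks or unranks a length-$n$ sequence with a given histogram in time $\tilde O(n^2)$. A subset $c_1<\cdots<c_u$ with $u\le2r$ has rank $\sum_j\binom{c_j}j$. Fast multiplication computes each term in time $\tilde O(r)$, so ranking takes time $\tilde O(r^2)$. Greedy unranking with binary search has the same cost. Ranks in a product set are mixed-radix numbers, which divide and conquer converts in time $\tilde O(nr)$. The total is $\tilde O(nr^2)$ for each of the $n^{d-2}$ bundles. Testing a seed only requires line and plane sums.
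\end{proof}

\subsection{Instructive Example}

We illustrate a single flip with the toy parameters $m=8$ and $r=2$. Let $\bx=11011101$, so $w=6$, and let $t=4$. Then $u=3$ and $v=1$. The choice $P=\{0,2,5\}$, $Q=\{0\}$ gives $\by=01101100$.

There are $\binom63\binom21=40$ choices of $(P,Q)$, whereas $|\Gamma(\by,6)|=\binom41\binom43=16$. So the choice of flip holds more data than the prefix needs in order to undo it. The ratio $40/16$ equals $\binom84/\binom86$. By Lemma~\ref{lem:Gamma}, this ratio does not depend on $r$, and so the extra flips in~\eqref{eq:uv} cost nothing.

\subsection{Redundancy Analysis}

\begin{proposition}\label{prop:length}
In Scheme~A for direction $i$,
\[
(|\bz'|-|\bz|)\ln2\le\big((i-1)\lambda^2-\ln\gamma+o(1)\big)N .
\]
\end{proposition}

\begin{proof}
Consider one bundle. Let $K$ be the number of sequences with the same histogram as $(w_\ell)$. The histogram and the rounding of logarithms cost $O(r\log n)=o(n)$ bits. By Lemma~\ref{lem:Gamma}, the contribution of the bundle to $(|\bz'|-|\bz|)\ln2$ is therefore
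\begin{equation}\label{eq:net}
\ln\Big(K\prod_\ell\binom m{w_\ell}\Big)-\ln\Big(|\T|\prod_\ell\binom m{t_\ell}\Big)+o(n).
\end{equation}

Put $\alpha=(i-1)\lambda$. The first product counts distinct words of length $nm$, all of weight $\sum_\ell w_\ell$. Write this weight as $(\frac12+p)nm$. By (G2) and~\eqref{eq:type}, we have $p=(\alpha+o(1))/(2\sqrt m)$. The number of words of this weight is at most $2^{nm}e^{-2p^2nm}$. Hence the first logarithm is at most
\[
n\big(m\ln2-\alpha^2/2+o(1)\big).
\]

The target $w+a_i$ occurs $n_w$ times, and $g_{w+a_i}=g_w+\alpha+o(1)$. By~\eqref{eq:llt},
\[
\ln\binom m{w+a_i}=\ln\binom mw-\alpha g_w-\frac{\alpha^2}2+o(1).
\]
We sum this with multiplicities $n_w$ and use~\eqref{eq:type}. The second logarithm in~\eqref{eq:net} then equals
\[
n\big(m\ln2+\ln\gamma-\alpha\lambda-\alpha^2/2+o(1)\big).
\]
Thus~\eqref{eq:net} is at most $n(\alpha\lambda-\ln\gamma+o(1))$. There are $N/n$ bundles.
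\end{proof}

\section{Analysis of the Crossing Lines}\label{sec:crossing}

In this section, we prove Proposition~\ref{prop:seeds}. We need a standard moment bound.

\begin{lemma}\label{lem:tail}
Let $\xi_1,\xi_2,\ldots$ be finitely many $\tau$-wise independent variables with $|\xi_j|\le1$ and $\sum_j\E\xi_j^2\le V$, where $V\ge1$. Then
\[
\Pr\Big[\Big|\sum_j(\xi_j-\E\xi_j)\Big|>n^\eta\sqrt V\Big]=O(n^{-d}).
\]
\end{lemma}

\begin{proof}
Expand the $\tau$th moment of the centered sum. A term vanishes if some index occurs exactly once. Every other pattern of equal indices has at most $\tau/2$ classes, and each class contributes a factor $O(V)$. So the moment is $O(V^{\tau/2})$. Apply Markov's inequality and $\eta\tau\ge d$.
\end{proof}

There are only $O(n^{d-1})$ lines and planes. It therefore suffices to show that each one fails its test with probability $O(n^{-d})$.

\subsection{Mean Targets}

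Consider a plane with directions $i$ and $j$. If $j=i'$, its lines in direction $i$ form a bundle. Their mean target is exactly $m/2+\delta+a_i=m/2+i\delta+O(1)$.

Otherwise, these $n$ lines lie in distinct bundles, and their targets are $\tau$-wise independent. Each rotation is almost uniform, so each target has expectation $m/2+i\delta+O(1)$. Also $|t_\ell-m/2|\le C\sqrt n$ for a constant $C$. Apply Lemma~\ref{lem:tail} to $(t_\ell-m/2)/(C\sqrt n)$ with $V=n$. Except with probability $O(n^{-d})$, the mean target is $m/2+i\delta+O(n^\eta)$. This proves the first assertion.

\subsection{Change in a Crossing Line}

Fix a seed $\sigma$ that passes Step (I). The sets $P_\ell,Q_\ell$ are then fixed, and only $\sigma'$ is random. Consider a free cell holding the bit $x$. Let its line in direction $i$ have weight $w$ and target $t$, and let $\xi\in\{-1,0,1\}$ be the change of the bit.

The shifts are almost uniform. Hence, up to $O(n^{-3})$, the cell is flipped with probability $u/w$ if $x=1$, and with probability $v/(m-w)$ if $x=0$. By (G1), both $1/w$ and $1/(m-w)$ equal $2/m+O(n^{-3/2+\eta})$. Substituting~\eqref{eq:uv}, we obtain in both cases
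\begin{equation}\label{eq:cell}
\E\xi=\frac{t-w}m-\frac{2r}m(2x-1)+O(n^{-1+3\eta}),\qquad \E\xi^2=O(r/n).
\end{equation}
The coefficient of $2x-1$ is the same on all lines. This is the reason for flipping about $2r$ bits of every line, whatever its weight.

Let $\ell'$ be a line in a direction $j\ne i$, and sum~\eqref{eq:cell} over its $m$ free cells. By (G1) for $\ell'$, the terms $2x-1$ sum to $O(n^{1/2+\eta})$. So the second term and the error term together contribute $O(n^{3\eta})$.

The first term contributes the mean of $t_\ell-w_\ell$ over $m$ of the $n$ lines in direction $i$ that meet $\ell'$. This differs from the mean over all $n$ of them by $O(bn^{-1/2+\eta})=O(n^{1/6+\eta})$. These $n$ lines fill a plane. By (G2) and Step (I), the mean over all of them is within $(2^i-1)\Delta+n^{1/5}$ of $\delta$. Thus the expected change of the weight of $\ell'$ is within $(2^i-1+o(1))\Delta$ of $\delta$.

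Finally, the cells of $\ell'$ lie on distinct lines in direction $i$, so their changes are $\tau$-wise independent. Apply Lemma~\ref{lem:tail} with $V=O(r)$. Except with probability $O(n^{-d})$, the change differs from its expectation by $O(n^{1/4+2\eta})=o(\Delta)$. This completes the proof of Proposition~\ref{prop:seeds}.

\section{Fixed-Length Scheme for All Directions}\label{sec:B}

We now run Scheme~A once in each direction, and store the final string in the reserved cells. To {\em mask} a set of cells with a seed $\sigma$ means to add $\sigma(c)$ modulo two to each cell $c$ in the set.

\medskip
\noindent{\bf Scheme B}\\
\hspace*{5mm}{\sc Input}: a message of $n^d-\lfloor(\rho_d(I)+\epsilon)N\rfloor$ bits\\
\hspace*{5mm}{\sc Output}: an array in $\A(n,d;I)$
\begin{enumerate}[(I)]
\item Determine a good array.
\begin{itemize}
\item Write the first $mN$ message bits in the free cells. Let $\bz$ be the rest of the message.
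\item Mask the free cells. Choose the seed so that every line has weight within $n^{1/2+\eta}$ of $m/2$, and every plane has weight within $n^{1+\eta}$ of $nm/2$.
\end{itemize}
\item For $i=1,\ldots,d$, apply Scheme~A for direction $i$ to the current array and string.
\item Fill the reserved cells.
\begin{itemize}
\item A fixed set of $h=O(\log n)$ reserved cells forms the header. It holds the final length of the string and all $2d+2$ seeds, including the one chosen next.
\item Write the string, padded with zeros, in the other reserved cells and mask them. Choose the seed so that the reserved part of every line has imbalance at most $\Delta$ in absolute value.
\end{itemize}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em The masks exist.} Under a uniform seed, the masked bits are uniform and $\tau$-wise independent. For Step (I), use Lemma~\ref{lem:tail} with $V=n$ for lines and $V=n^2$ for planes. For Step (III), use it with $V=b$, which bounds the reserved imbalance of a line by $2n^\eta\sqrt b+h=o(\Delta)$. Each test is passed with probability $1-O(1/n)$.

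{\em Each run receives a good array.} Suppose that the first $i-1$ runs have been completed. A line in a direction not yet processed has changed its weight by an amount within $\sum_{j<i}2^j\Delta=(2^i-2)\Delta$ of $(i-1)\delta$. A line in a processed direction has weight $m/2+O(\sqrt n)$. Since $\delta=O(\sqrt n)$, condition (G1) holds. After Step (I), the mean line weight in each plane was within $n^\eta\le\Delta$ of $m/2$. So (G2) holds as well.

{\em The string fits.} Its initial length is $bN-\lfloor(\rho_d(I)+\epsilon)N\rfloor$. Each run reads $o(bN)$ bits, so the length stays above $bN/2$. By Proposition~\ref{prop:length} and~\eqref{eq:window}, the total growth is at most
\[
\frac{N}{\ln2}\left(\binom d2\lambda^2-d\ln\gamma+o(1)\right)\le\Big(\rho_d(I)+\frac\epsilon2+o(1)\Big)N .
\]
Hence the final length is at most $bN-h$.

{\em The output satisfies the constraint.} After run $i$, a line in direction $i$ has weight $w+a_i$ for some $w$ with $g_w\in J$. The later runs add $(d-i)\delta+O(\Delta)$. Its final weight is therefore $w+(d-1)\delta+O(\Delta)$. The reserved cells change its imbalance by at most $\Delta$. By~\eqref{eq:type}, the imbalance of the whole line is
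\[
\big(g_w+(d-1)\lambda+o(1)\big)\sqrt n .
\]
The compact set $J+(d-1)\lambda$ lies in the interior of $I$, so this imbalance lies in $\sqrt n\,I$.

{\em Decoding and running time.} The decoder reads the header and recovers the string. It inverts the runs in the order $d,\ldots,1$ by Lemma~\ref{lem:invert}, and removes the first mask. This takes time $\tilde O(n^{d+4\eta})=O(n^{d+\epsilon})$. There are $2^{s\tau}=n^{O(1)}$ seeds, so the encoder can find each of its seeds by exhaustive search. If it samples them instead, it needs $1+O(1/n)$ trials for each in expectation.
\end{proof}

\section{Optimality of the Redundancy}\label{sec:converse}

Theorem~\ref{thm:main} gives the upper bound in Theorem~\ref{thm:count}. It remains to prove that
\begin{equation}\label{eq:goal}
2^{-n^d}|\A(n,d;I)|\le2^{-(\rho_d(I)-o(1))N}.
\end{equation}
We smooth the constraint, pass to Gaussian entries, and then separate the directions. Throughout, $\theta$ and $\mu$ are as in~\eqref{eq:stationary}.

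\begin{lemma}\label{lem:smooth}
For every $\zeta>0$, there is a smooth function $f\le0$ that vanishes on $I$, has bounded first three derivatives, and satisfies
\begin{equation}\label{eq:tangent}
\psi(t)\triangleq\E e^{f(G+t)}\le e^\zeta\,\Phi_I(\theta)\,e^{\mu(t-\theta)}\qquad\text{for all }t\in\mathbb R.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be the convolution of $\max\{x-1,0\}$ with a smooth even probability density supported on $[-\frac12,\frac12]$. Then $\chi(x)\ge\max\{x-1,0\}$, and $\chi(x)=0$ for $x\le\frac12$. Put $f(x)=-\chi(L\dist(x,I))$ for a large constant $L$. Only~\eqref{eq:tangent} needs proof.

A convolution of log-concave functions is log-concave~\cite{Prekopa73}. So $\ln\Phi_I$ is concave, and $\Phi_I(t)\le\Phi_I(\theta)e^{\mu(t-\theta)}$. The normal density at $x-t$ is at most $e^{\mu^2/2-\mu(x-t)}$. Hence
\[
\psi(t)\le\Phi_I(t)+e^{\mu t}\,e^{1+\mu^2/2}\int_{\mathbb R\setminus I}e^{-L\dist(x,I)-\mu x}\,dx .
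\]
The integral does not depend on $t$, and tends to zero as $L\to\infty$.
\end{proof}

Fix $\zeta$ and $f$. For a real array $X$ and a line $\ell$, put $S_\ell=n^{-1/2}\sum_{c\in\ell}X_c$. Let $H(X)=\sum_\ell f(S_\ell)$, where the sum is over all $dN$ lines. If $X$ has independent uniform $\pm1$ entries, then the left side of~\eqref{eq:goal} is at most $\E e^{H(X)}$.

\begin{lemma}\label{lem:lindeberg}
Replacing the uniform signs by independent standard normal entries changes $\E e^{H(X)}$ by a factor $e^{o(N)}$.
\end{lemma}

\begin{proof}
We replace one entry at a time. Fix all entries except $X_c=y$, and let $\kappa(y)$ be $e^H$ divided by its value at $y=0$. The cell $c$ lies on $d$ lines. So, for $1\le j\le3$, the $j$th derivative of $\ln\kappa$ is $O(n^{-j/2})$, uniformly in all entries. It follows that $\kappa''(0)=O(1/n)$ and $|\kappa'''(y)|\le Cn^{-3/2}e^{C|y|}$ for a constant $C$. By Taylor's theorem,
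\[
\E\kappa(y)=1+\tfrac12\kappa''(0)+O(n^{-3/2})
\]
under either distribution of $y$. One replacement therefore changes the expectation by a factor $1+O(n^{-3/2})$. There are $n^d$ replacements, and $n^{d-3/2}=o(N)$.
\end{proof}

\begin{proposition}\label{prop:gauss}
If $X$ has independent standard normal entries, then
\[
\ln\E e^{H(X)}\le\big(-\rho_d(I)\ln2+d\zeta+o(1)\big)N .
\]
\end{proposition}

\begin{proof}
Let $\Pi_j$ be the operator that averages an array along direction $j$. These operators are commuting orthogonal projections. Hence the Gaussian arrays
\[
X_D=\prod_{j\in D}\Pi_j\prod_{j\notin D}(1-\Pi_j)X,\qquad D\subseteq\{1,\ldots,d\},
\]
are independent. Let $S^{(i)}\in\mathbb R^N$ list the values $S_\ell$ in direction $i$. It is a standard normal vector, and its entries are the values of $\sqrt n\sum_{D\ni i}X_D$ on these lines. Write $S^{(i)}=U^{(i)}+V^{(i)}$, where $U^{(i)}$ is the contribution of $D=\{i\}$. Then $U^{(1)},\ldots,U^{(d)}$ and the tuple $(V^{(1)},\ldots,V^{(d)})$ are independent. Moreover,
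\begin{equation}\label{eq:sums}
\sum_\ell U^{(i)}_\ell=0,\qquad \sum_\ell V^{(i)}_\ell=R\triangleq n^{-1/2}\sum_cX_c,\qquad
\operatorname{Var}V^{(i)}_\ell=1-\Big(1-\frac1n\Big)^{d-1}\le\frac dn .
\end{equation}

Fix $i$ and a vector $v\in\mathbb R^N$. Write $U=U^{(i)}$, and let $W$ be an independent copy of $V^{(i)}$. Then $U+W$ is a standard normal vector. Since $f$ is Lipschitz and $\sum_\ell U_\ell=0$, there is a constant $C$, independent of $v$, such that
\[
\sum_\ell\big(f(U_\ell+W_\ell+v_\ell)-\mu(U_\ell+W_\ell)\big)\ge\sum_\ell f(U_\ell+v_\ell)-C\|W\|_1 .
\]
We exponentiate and take expectations. By Jensen's inequality and~\eqref{eq:sums}, we have $\E e^{-C\|W\|_1}\ge e^{-CN\sqrt{d/n}}$. Also $\E e^{f(G+t)-\mu G}=e^{\mu^2/2}\psi(t-\mu)$. Using~\eqref{eq:tangent}, we obtain, uniformly in $v$,
\begin{align*}
\E\exp\Big(\sum_\ell f(U_\ell+v_\ell)\Big)
&\le e^{o(N)}\prod_\ell e^{\mu^2/2}\psi(v_\ell-\mu)\\
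&\le e^{o(N)}\Big(\Phi_I(\theta)\,e^{\zeta-\mu^2/2-\mu\theta}\Big)^N\exp\Big(\mu\sum_\ell v_\ell\Big).
\end{align*}

Now condition on $(V^{(1)},\ldots,V^{(d)})$ and multiply these bounds over the $d$ directions. By~\eqref{eq:sums}, the last factors combine to $e^{d\mu R}$. Since $R$ is centered normal with variance $N$, this has expectation $e^{d^2\mu^2N/2}$. Therefore
\[
\frac1N\ln\E e^{H(X)}\le d\ln\Phi_I(\theta)-\frac{d\mu^2}2-d\mu\theta+\frac{d^2\mu^2}2+d\zeta+o(1).
\]
As $\theta=(d-1)\mu$, the three terms involving $\mu$ sum to $-\binom d2\mu^2$. The claim follows from~\eqref{eq:stationary}.
\end{proof}

Since $\zeta>0$ is arbitrary, Lemma~\ref{lem:lindeberg} and Proposition~\ref{prop:gauss} give~\eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:count}.

\section{Conclusion}

We applied variable-length balancing to the lines of an array and obtained the following results.
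\begin{enumerate}[(i)]
\item Weight-constrained $n\times n$ arrays can be encoded efficiently with redundancy within $\epsilon n$ of the minimum, for any $\epsilon>0$. This lowers the leading constant from $2$ to $1.42515\ldots$.
\item For every fixed $d$ and $I$, the minimum redundancy is $(\rho_d(I)+o(1))n^{d-1}$, and the same scheme approaches it.
\end{enumerate}

The following questions remain.
\begin{enumerate}[(i)]
\item {\it Can the saving be realized at practical sizes?} Our guarantees hold only for large $n$, and we have not optimized the parameters.
\item {\it Is there a deterministic encoder that runs in almost linear time?} The exhaustive search for seeds takes polynomial time, but the exponent is large and depends on $d$ and $\epsilon$.
\item {\it What happens for exactly balanced lines when $d\ge3$?} Scheme~A perturbs the crossing lines by a power of $n$, so it does not cover this case.
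\end{enumerate}

\begin{thebibliography}{99}
\bibitem{OR12} E. Ordentlich and R. M. Roth, ``Low complexity two-dimensional weight-constrained codes,'' {\em IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{OPR12} E. Ordentlich, F. Parvaresh, and R. M. Roth, ``Asymptotic enumeration of binary matrices with bounded row and column sums,'' {\em SIAM J. Discrete Math.}, vol.~26, 2012.
\bibitem{OR00} E. Ordentlich and R. M. Roth, ``Two-dimensional weight-constrained codes through enumeration bounds,'' {\em IEEE Trans. Inf. Theory}, vol.~46, 2000.
\bibitem{NCKIC22} T. T. Nguyen, K. Cai, H. M. Kiah, K. A. S. Immink, and Y. M. Chee, ``Two dimensional RC/subarray constrained codes: Bounded weight and almost balanced weight,'' arXiv:2208.09138, 2022.
\bibitem{LPNCI25} V. H. Le, T. P. Pham, T. T. Nguyen, K. Cai, and K. A. S. Immink, ``From one-dimensional codes to two-dimensional codes: A universal framework for the bounded-weight constraint,'' arXiv:2509.01240, 2025.
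\bibitem{Knuth86} D. E. Knuth, ``Efficient balanced codes,'' {\em IEEE Trans. Inf. Theory}, vol.~32, 1986.
\bibitem{IW10} K. A. S. Immink and J. H. Weber, ``Very efficient balanced codes,'' {\em IEEE J. Sel. Areas Commun.}, vol.~28, 2010.
\bibitem{DKN22} D. T. Dao, H. M. Kiah, and T. T. Nguyen, ``Average redundancy of variable-length balancing schemes \`a la Knuth,'' arXiv:2204.13831, 2022.
\bibitem{RS00} O. Riordan and A. Selby, ``The maximum degree of a random graph,'' {\em Combin. Probab. Comput.}, vol.~9, 2000.
\bibitem{FH96} B. J. Frey and G. E. Hinton, ``Free energy coding,'' in {\em Proc. Data Compression Conference}, 1996.
\bibitem{WI10} J. H. Weber and K. A. S. Immink, ``Knuth's balanced codes revisited,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{CKW20} Y. M. Chee, H. M. Kiah, and H. Wei, ``Efficient and explicit balanced primer codes,'' {\em IEEE Trans. Inf. Theory}, vol.~66, 2020.
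\bibitem{Cover73} T. M. Cover, ``Enumerative source encoding,'' {\em IEEE Trans. Inf. Theory}, vol.~19, 1973.
\bibitem{Prekopa73} A. Pr\'ekopa, ``On logarithmic concave measures and functions,'' {\em Acta Sci. Math. (Szeged)}, vol.~34, 1973.
\end{thebibliography}

\end{document}
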